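\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qus}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rs}{\rightsquigarrow}

\begin{document}

\title[Accessibility beyond dimension three]{Accessibility in the Absence of Periodic Points Beyond Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold $M$, with one-dimensional center and no periodic points. When one of the strong bundles is one-dimensional, in particular when $\dim M=4$, we prove that $f$ is accessible unless $M$ is a torus bundle over the circle. With no restriction on the strong bundles, we show that the failure of accessibility forces $M$ or a double cover to have positive first Betti number. For chain transitive $f$, it forces $M$ to fiber over the circle with a fiber that carries an Anosov diffeomorphism.
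\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper studies what the failure of accessibility says about the underlying manifold in dimensions larger than three. A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s$ contracted and $E^u$ expanded; see Section~\ref{PH}. It is \emph{accessible} if one can travel between any two points along finitely many arcs tangent to $E^s$ or to $E^u$.

The notion goes back to Brin and Pesin \cite{BP74}. For one-dimensional center, accessibility is open and dense \cite{Did03,HHU08a,BHHTU08}, and one would like to describe the exceptional systems. The work of Hertz, Hertz and Ures \cite{HHU08b} led to the following conjecture, stated in this form in \cite{FU26}.

\begin{conj}\label{HHUconj}
On a closed $3$-manifold whose fundamental group is not virtually solvable, all partially hyperbolic diffeomorphisms are accessible.
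\end{conj}

Fenley and Potrie \cite{FP24,FP25} proved it when every point is non-wandering. Feng and Ures proved it for maps without periodic points, first in the non-wandering case \cite{FU24} and then in general \cite[Theorem 1.2]{FU25}. More recently they proved it for all collapsed Anosov flows \cite{FU26}. Together with a classification announced in \cite{FP25}, this would settle the conjecture.

Much less is known in higher dimensions. Hammerlindl \cite{Ham17} described the accessibility classes of systems that are already leaf conjugate to certain algebraic models, and Feng \cite{Fen25} studied transitive systems that have a compact class. For a non-accessible map with one-dimensional center and no periodic points, Feng and Ures \cite{FU25} showed that $E^c$ is uniquely integrable and listed the possible shapes of the set of non-open accessibility classes. Their restriction on $\pi_1(M)$, however, rests on three-dimensional tools: Gromov hyperbolicity of surface leaves, ideal circles, and the classification of Anosov tori. Our first result removes the bound on the dimension of $M$.

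\begin{thm}\label{accessible}
Let $f:M\to M$ be a partially hyperbolic diffeomorphism of a closed manifold, with $\dim E^c=1$ and no periodic points. Suppose that $E^s$ or $E^u$ is one-dimensional, as is automatic when $\dim M\le 4$. Then $f$ is accessible unless $M$ is a torus bundle over the circle. In particular, $f$ is accessible whenever $\pi_1(M)$ is not virtually solvable.
\end{thm}

Here a torus is a manifold homeomorphic to some $\mathbb T^k$. No recurrence, dynamical coherence or volume preservation is assumed. The hypothesis $\dim E^c=1$ is necessary already in dimension four: take the product of an irrational rotation with the time-one map of the geodesic flow of a hyperbolic surface. The proof also describes the exceptional systems.

\begin{cor}\label{tori}
In the setting of Theorem~\ref{accessible}, suppose that $f$ is not accessible. Then uncountably many accessibility classes are tori of codimension one. Moreover, $f$ is semiconjugate to an irrational rotation by a map that is constant on accessibility classes.
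\end{cor}

In particular, the last two cases of \cite[Theorem 1.6]{FU25}, in which no class is compact, do not occur in this setting.

One would like Theorem~\ref{accessible} to hold for strong bundles of any dimension. That statement contains an old open problem. If $A$ is an Anosov diffeomorphism of a closed manifold $F$, then the product of $A$ with an irrational rotation has no periodic points and is not accessible. So the general statement would imply that $\pi_1(F)$ is virtually solvable, as predicted by the conjectural classification of Anosov diffeomorphisms \cite{Sma67,Fra70}. For chain transitive maps, which include the non-wandering and the conservative ones, we show that this is the only obstacle.

\begin{thm}\label{fibered}
Let $f:M\to M$ be a chain transitive partially hyperbolic diffeomorphism of a closed manifold, with $\dim E^c=1$ and no periodic points. If $f$ is not accessible, then $M$ fibers over the circle, and the fiber carries an Anosov diffeomorphism whose stable and unstable bundles have the dimensions of $E^s$ and $E^u$.
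\end{thm}

Thus a chain transitive counterexample to the general statement in dimension $d$ would produce an Anosov diffeomorphism of a $(d-1)$-manifold whose fundamental group is not virtually solvable. Without any recurrence we obtain the following alternative.

\begin{thm}\label{general}
Let $f:M\to M$ be a non-accessible partially hyperbolic diffeomorphism of a closed manifold, with $\dim E^c=1$ and no periodic points. Let $M'$ be $M$ if $E^c$ is orientable, and the double cover orienting $E^c$ otherwise. Then one of the following holds:
\begin{enumerate}
\item $M'$ fibers over the circle, and the fiber carries an Anosov diffeomorphism as in Theorem~\ref{fibered};
\item $\pi_1(M')$ has a representation with non-abelian image in the group of orientation-preserving affine maps of $\R$.
\end{enumerate}
In both cases $H^1(M';\R)\ne0$.
\end{thm}

Consequently, in every dimension, such a map is accessible if $M$ and its double covers have vanishing first Betti number. This applies, for example, when $\pi_1(M)$ is finite or has property (T). We have not been able to answer the following question.

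\begin{qus}\label{question}
Does the first alternative of Theorem~\ref{general} always hold?
\end{qus}

By the results above, a counterexample would have $\dim E^s\ge2$ and $\dim E^u\ge2$, and would not be chain transitive.

The proofs use the action of the lifts of the iterates of $f$ on the ordered set of non-open accessibility classes in the universal cover. Closed pseudo-orbits give semigroups that act without fixed points. A variant of H\"older's theorem then attaches a transverse measure to each piece of a Morse decomposition \cite{Con78}. The main step is a Baire category argument showing that these measures are proportional. It yields a transverse affine structure.

The closest precedent for the measures is the invariant center metric of Bonatti and Zhang \cite{BZ20}. It is also built from H\"older's theorem, but assumes transitivity and a topologically neutral center. Our use of boundary leaves in codimension one goes back to Newhouse \cite{New70}. The construction of the fiber adapts the rational approximation of Tischler \cite{Tis70}, which Plante \cite{Pla72} applied to Anosov flows.

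The paper is organized as follows. Section~\ref{prelim} collects background and two lemmas on actions on the line. Section~\ref{center} treats the center foliation and the space of leaves. Section~\ref{affine} constructs the affine structure. Section~\ref{access} deals with codimension one, builds the Anosov fiber, and proves the results stated above.

\section{Preliminaries}\label{prelim}

\subsection{Partial hyperbolicity}\label{PH}

Ambient manifolds are closed and connected, and diffeomorphisms are $C^1$. We call $f$ \emph{partially hyperbolic} if there are a $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero continuous bundles and a Riemannian metric such that
\[
\|Dfv^s\|<\min\{1,\|Dfv^c\|\}\le\max\{1,\|Dfv^c\|\}<\|Dfv^u\|
\]
for all unit vectors $v^\sigma\in E^\sigma(x)$ and all $x\in M$. Fix $\beta>1$ such that $Df$ expands $E^u$, and $Df^{-1}$ expands $E^s$, by a factor at least $\beta$.

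The strong bundles integrate to invariant foliations with complete, simply connected leaves $W^s(x)$ and $W^u(x)$ \cite{BP74,HPS77}. We write $d^u$ for the distance inside unstable leaves. For small $r$, let $W^\sigma_r(x)$ be the closed disc in $W^\sigma(x)$ that is, in exponential coordinates, a graph over the $r$-ball of $E^\sigma(x)$. We write $W^\sigma_{\loc}$ when the value of $r$ is unimportant.

From now on $\dim E^c=1$. A \emph{center arc} is an immersed $C^1$ arc $c$ tangent to $E^c$, and $|c|$ is its length. By Peano's theorem, it extends to a complete center curve.

\begin{prop}[\cite{BBI04}; see also \cite{BW08}]\label{discs}
For a short center arc $c$, the sets $W^s_{\loc}(c)$ and $W^u_{\loc}(c)$ are $C^1$ discs tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, respectively.
\end{prop}

A path $c'$ is obtained from a path $c$ by \emph{sliding} along a foliation if $c(t)$ is joined to $c'(t)$ by a path in a leaf, depending continuously on $t$. If $c'$ is required to lie in a given immersed transversal of complementary dimension, then it is determined by $c$ and by the initial connecting path.

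We will use the following classical theorem.

\begin{thm}[Franks \cite{Fra70}, Newhouse \cite{New70}]\label{FN}
An Anosov diffeomorphism of a closed connected manifold whose stable or unstable bundle is one-dimensional is topologically conjugate to a hyperbolic toral automorphism.
\end{thm}

\subsection{Laminations}

The \emph{accessibility class} of $x$ is the set of points that can be reached from $x$ along stable and unstable arcs. Let $\Gamma(f)$ be the union of the classes that are not open. It is empty exactly when $f$ is accessible.

\begin{prop}[{\cite[Proposition A.3]{HHU08a}; see also \cite[Section 2.1]{FU26}}]\label{lam}
The set $\Gamma(f)$ is compact and invariant. The classes it contains are the leaves of a lamination, and are $C^1$ and tangent to $E^s\oplus E^u$.
\end{prop}

A \emph{plaque} is a small disc in a leaf. In a small ball the plaques are disjoint graphs, so an orientation of $E^c$ orders them. Transversality gives the following property, and its analogue for negative arcs.
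\begin{itemize}
\item[(T)] Let $\delta>0$. If a sufficiently small ball contains $x$ and $y\in\Gamma(f)$, and $x$ is below the plaque of $y$, then the interior of every positive center arc of length $\delta$ starting at $x$ crosses that plaque.
\end{itemize}

We fix the size of the plaques by means of the Anosov closing lemma.

\begin{lem}\label{closing}
If $f$ has no periodic points and plaques are small enough, then each orbit meets each plaque at most once.
\end{lem}

\begin{proof}
Fix a small $r$. Suppose that $x$ and $f^k(x)$, with $k>0$, lie on a plaque much smaller than $r$. The map $f^k$ sends $W^s_r(x)$ well inside $W^s_r(f^k(x))$. Unstable holonomy within the leaf brings this image back into $W^s_r(x)$. By Brouwer's theorem there is $y$ with $f^k(y)\in W^u(y)$. Then $f^{-k}$ is a contraction of $W^u(y)$, so it has a fixed point.
\end{proof}

\subsection{Actions on the line}

The next lemma adapts the proof of H\"older's theorem (see \cite[Section 2.2.4]{Nav11}) to semigroups.

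\begin{lem}\label{holder}
Let $S$ be a semigroup of increasing homeomorphisms of $\R$, none of which has a fixed point. Suppose that $S$ contains elements $a>\id$ and $b<\id$. Then there are a continuous nondecreasing surjection $h:\R\to\R$ and a homomorphism $\tau:S\to\R$ with dense image such that $h\circ w=h+\tau(w)$ for all $w\in S$.
\end{lem}

\begin{proof}
After a conjugacy, $a(x)=x+1$. Let $w\in S$ with $w<\id$. No $a^kw$ with $k\ge0$ has a fixed point, so $w-\id$ takes no integer value and has oscillation at most $1$. For arbitrary $w\in S$, choose $m$ with $b^mw<\id$. Then
\[
w-\id=(b^mw-\id)-(b^m-\id)\circ w
\]
has oscillation at most $2$. It follows that $\tau(w)=\lim w^m(0)/m$ exists, that $\tau(w^m)=m\tau(w)$, and that
\begin{equation}\label{qm}
|w(x)-x-\tau(w)|\le2\qquad(x\in\R,\ w\in S).
\end{equation}
Since $w^m(0)$ is unbounded, $\tau(w)$ is nonzero and has the sign of $w-\id$.

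Write $u\preceq v$ if, for every $w\in S$, the inequality $wu>\id$ implies $wv>\id$. This holds as soon as $u(x)\le v(x)$ for one $x$, so $\preceq$ is a total preorder. It is invariant under multiplication on both sides, because a cyclic permutation of a product is conjugate to that product.

We claim that $u\preceq v$ implies $\tau(u)\le\tau(v)$. Otherwise $u^m(0)-v^m(0)>3$ for some $m$. Choose $w=a^kb^l$ with $0<wu^m(0)\le1$. The bound on the oscillation gives $wv^m(0)<0$. This contradicts $u^m\preceq v^m$.

The elements $uv$ and $vu$ are comparable. Exchanging adjacent letters shows that $(uv)^m$ lies between $u^mv^m$ and $v^mu^m$. By the claim and \eqref{qm}, $m\tau(uv)=m\tau(u)+m\tau(v)+O(1)$. Hence $\tau$ is a homomorphism. As $\tau(a^kb^l)$ never vanishes, the negative number $\tau(b)$ is irrational, and $\tau(S)$ is dense.

Put $h(x)=\sup\{\tau(w):w(0)\le x\}$. This function is finite and nondecreasing, and $h(w(0))=\tau(w)$ by the claim. Its image is dense, so it is continuous and onto. The nondecreasing functions $h\circ w$ and $h+\tau(w)$ agree on the orbit of $0$, where their values are dense. Therefore they agree everywhere.
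\end{proof}

Such a function $h$ is proper, and it defines a Radon measure $dh$. We will use the following observation several times. If an increasing homeomorphism $w$ has no fixed point and $h\circ w=\lambda h+t$, then
\begin{equation}\label{transl}
\lambda=1\quad\text{and}\quad t\ne0 .
\end{equation}
Indeed, otherwise $w$ would preserve a fiber of $h$, which is a compact interval.

\begin{lem}\label{unique}
Let $h,h':\R\to\R$ be continuous nondecreasing surjections, and let $w_k$ be increasing homeomorphisms without fixed points. Suppose that $h\circ w_k=h+t_k$ with $t_k\to0$, and that each $w_k$ multiplies $dh'$ by a constant. Then $dh'$ is proportional to $dh$.
\end{lem}

\begin{proof}
By \eqref{transl}, $t_k\neq0$ and $w_k$ preserves $dh'$. So the Radon measure $h_*dh'$ is invariant under arbitrarily small translations, and is a multiple of Lebesgue measure. Since $h$ is monotone, $dh'$ is the same multiple of $dh$.
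\end{proof}

\section{Central integrability and the space of leaves}\label{center}

From now on $f$ has no periodic points and is not accessible. Until Section~\ref{proofs} we assume that $E^c$ is oriented and that $f$ preserves the orientation. To arrange this, we replace $f$ by its orientation-preserving lift to $M'$ if $M'\ne M$, and by $f^2$ if $M'=M$ and $f$ reverses the orientation. We let $\Gamma$ be the preimage of the original $\Gamma(f)$. It is a nonempty compact invariant lamination whose leaves are saturated by both strong foliations.

Unique integrability of $E^c$ and completeness of the holonomies are due to Feng and Ures \cite[Theorem 1.5 and Proposition 4.3]{FU25}, following \cite{HHU07,HamHU20}. We give a short proof along the same lines, in the form needed later.

\subsection{Iterates of center arcs}

We begin with arcs in the complement of $\Gamma$.

\begin{lem}\label{gaps}
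Center arcs whose interior misses $\Gamma$ have uniformly bounded length, and each of them satisfies $|f^n(c)|\to0$ as $n\to\pm\infty$. Every $\alpha$-limit set and every $\omega$-limit set is contained in $\Gamma$.
\end{lem}

\begin{proof}
Call such an arc a \emph{gap} if it has an endpoint in $\Gamma$. By (T), in a small ball only the highest and the lowest plaque can contain an endpoint of a gap of length at least $\delta$. So these endpoints lie on finitely many plaques, say $k(\delta)$. By Lemma~\ref{closing}, a gap $c$ satisfies $|f^n(c)|\ge\delta$ for at most $k(\delta)$ integers $n$. Hence $|f^n(c)|\to0$. Also, one of the first $k(1)+1$ iterates of $c$ is shorter than $1$, which bounds $|c|$ uniformly.

Let $V$ be the union of $\Gamma$ and all gaps. The bound on lengths shows that $V$ is closed. If $x\in V$, then $f^n(x)$ approaches $\Gamma$ as $n\to\pm\infty$. So, for some $n$, every complete center curve passing close to $f^n(x)$ meets $\Gamma$. The same then holds near $x$, and $V$ is open. Thus $V=M$, and every complete center curve meets $\Gamma$. Every center arc whose interior misses $\Gamma$ is therefore contained in a gap.
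\end{proof}

The next lemma applies to all center arcs. It has an analogue for $n\to-\infty$.

\begin{lem}\label{short}
Let $c:[0,1]\to M$ be a center arc and let $\delta>0$. There is $t>0$ such that $|f^n(c[0,t])|<\delta$ for infinitely many $n>0$.
\end{lem}

\begin{proof}
We may assume that $c$ is positive and that $\delta$ is small. Suppose that the conclusion fails. By Lemma~\ref{gaps}, each $c[0,t]$ meets $\Gamma$, so $x=c(0)\in\Gamma$. The set $\omega(x)$ contains an infinite orbit. Take two points of this orbit in an open ball $B$ that is small enough for (T). They lie on different plaques by Lemma~\ref{closing}. Call the lower one $z$.

Choose $n$ such that $f^n(x)\in B$ is above the plaque of $z$. Then choose $t$ such that $c'=f^n(c[0,t])\subset B$. Finally, choose a large $k$ such that $f^{n+k}(x)\in B$ is below the plaque of $f^n(x)$ and $|f^k(c')|\ge\delta$.

By (T), an initial part of $f^k(c')$ crosses the plaque of each $y\in c'\cap\Gamma$, at a point $p(y)$. The map $y\mapsto f^{-k}(p(y))$ is an increasing self-map of the compact set $c'\cap\Gamma$, so it has a fixed point. This contradicts Lemma~\ref{closing}.
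\end{proof}

\subsection{Completeness and product structure}

\begin{prop}\label{complete}
The bundle $E^c$ is uniquely integrable. If $c:[0,1]\to M$ is a center arc and $y\in W^s(c(0))$, then $c$ slides along stable leaves to a center arc starting at $y$. The same holds for unstable leaves.
\end{prop}

\begin{proof}
Let $c'$ be any complete center curve through $y$. We show that $c$ slides into $c'$. Fix a small $\delta$. By Lemma~\ref{short}, applied on both sides of each point, and by compactness, we can subdivide $c$. So we may assume that $|f^n(c)|<\delta$ for infinitely many $n>0$.

For large such $n$, the point $f^n(y)$ is very close to $f^n(c(0))$. By Proposition~\ref{discs}, the arc $f^n(c)$ slides along local stable discs into $W^u_{\loc}(f^n(c'))$. Pulling back, we slide $c$ to a path that starts at $y$ and lies in the immersed transversal $W^u_{\loc}(c')$. Such a path is unique, so it does not depend on $n$. Its unstable distance to $c'$ is $O(\beta^{-n})$, so it lies in $c'$. The unstable case is symmetric.

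Now take $y=c(0)$. An initial part of $c$ lies both in $W^s_{\loc}(c')$ and in $W^u_{\loc}(c')$. Locally these discs meet only along $c'$. This proves unique integrability.
\end{proof}

The positive unit center field therefore generates a continuous flow $\varphi^t$, whose orbits we denote by $W^c(x)$. The discs of Proposition~\ref{discs} are plaques of two invariant foliations. By Proposition~\ref{complete}, their leaves are
\[
W^{cs}(x)=\bigcup_{y\in W^c(x)}W^s(y),\qquad W^{cu}(x)=\bigcup_{y\in W^c(x)}W^u(y).
\]
We keep this notation in the universal cover $\wt M$, and write $\wt Z$ for the preimage of a set $Z\subset M$.

\begin{prop}\label{product}
For each leaf $L$ of $\wt\Gamma$, the map $p:L\times\R\to\wt M$ given by $p(x,t)=\varphi^t(x)$ is a homeomorphism.
\end{prop}

\begin{proof}
By transversality, $p$ is a local homeomorphism. Center paths clearly lift through $p$. A stable path starting at $\varphi^t(x)$ also lifts. Indeed, slide the center arc from $\varphi^t(x)$ to $x$ along this path. Its other end moves continuously in $W^s(x)\subset L$. Unstable paths lift in the same way.

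Each point of $\wt M$ has a neighborhood that is parametrized by concatenations of a short stable, a short unstable and a short center path from that point. Lifting these paths shows that the neighborhood is evenly covered. So $p$ is a covering of the simply connected space $\wt M$.
\end{proof}

\subsection{The action on the space of leaves}

By Proposition~\ref{product}, each leaf of $\wt\Gamma$ separates $\wt M$ and meets each center leaf exactly once. The leaves are thus totally ordered. Intersecting them with a fixed center leaf identifies them with a closed set $X\subset\R$. By Lemma~\ref{gaps}, $X$ is unbounded in both directions.

Let $G$ be the group of all lifts to $\wt M$ of all iterates of $f$. Write $n(g)=n$ when $g$ covers $f^n$. The kernel of $n:G\to\Z$ is $\pi_1(M)$. The group $G$ acts on $X$ preserving the order. We extend the action affinely to the components of $\R\setminus X$. An element with a fixed point in $\R$ then fixes a leaf.

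\begin{lem}\label{free}
If $g\in G$ satisfies $n(g)\ne0$ and preserves a center-unstable leaf, then $g$ has no fixed point in $\R$.
\end{lem}

\begin{proof}
Suppose that $g$ preserves both $W^{cu}(x)$ and a leaf $L$ of $\wt\Gamma$. Their intersection is the unstable leaf through the point $W^c(x)\cap L$. Either $g$ or $g^{-1}$ contracts this leaf. So $g$ has a fixed point in $\wt M$, and $f$ has a periodic point.
\end{proof}

A \emph{height} is a continuous nondecreasing surjection $h:\R\to\R$ that is constant on each component of $\R\setminus X$. We also regard $h$ as a function on $\wt M$: its value at $x$ is its value at the highest leaf that is not above $x$.

This function is constant along stable and unstable leaves, and increases weakly from $-\infty$ to $+\infty$ along each center leaf. It is continuous. Indeed, $h(X)=\R$, so the set $\{h>a\}$ is the union of the open half-spaces above the leaves $L$ with $h(L)>a$, and similarly for $\{h<a\}$.

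\section{Transverse affine structure}\label{affine}

The goal of this section is to find a height on which $G$ acts by affine maps.

\subsection{Chains and transverse measures}

Fix a number $R\ge0$. Let $D(x)=W^s_r(x)$ for a small fixed $r$. Choose $\epsilon>0$ so that the $2\epsilon$-ball around any point $y$ projects into $D(y)$ along local center-unstable discs. Then choose $n_0\ge1$ so that $\varphi^tf^n(D(x))$ has diameter less than $\epsilon$ for all $x$, all $n\ge n_0$ and all $|t|\le R$.

\begin{defn}
Let $x,y\in\wt M$. An element $g\in G$ \emph{labels a step} from $x$ to $y$ if $n(g)\ge n_0$ and $d(\varphi^t(gx),y)<\epsilon$ for some $|t|\le R$. A \emph{chain} is a nonempty finite sequence of consecutive steps. Its label is the composition of their labels.
\end{defn}

A label remains valid when the endpoints are moved slightly.

\begin{lem}\label{chain}
If $v$ labels a chain from $x$ to $y$, there is a continuous map $D(x)\to D(y)$ that sends each $z$ into $W^{cu}(vz)$. The labels of the chains from $x$ to itself form a semigroup $S_x$, whose elements have no fixed point in $\R$.
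\end{lem}

\begin{proof}
For one step, apply $\varphi^t\circ g$ and project to $D(y)$. For a chain, compose these maps. If $y=x$, Brouwer's theorem gives a center-unstable leaf preserved by $v$, and Lemma~\ref{free} applies.
\end{proof}

For $x,y\in M$, write $x\rs y$ if there is a chain between some, equivalently any, lifts of $x$ and $y$. Mutual reachability divides the set $\{x:x\rs x\}$ into open sets $C$. Put
\[
\Omega(C)=\bigcap_{n\in\Z}f^n(C).
\]
We call $C$ a \emph{class} if $\Omega(C)\neq\emptyset$. A class $C'\ne C$ is \emph{below} $C$ if $C\rs C'$. This is a strict partial order.

\begin{lem}\label{morse}
There are finitely many classes, and each $\Omega(C)$ is compact. For every $x\in M$ there are classes $C,C'$ with $\alpha(x)\subset\Omega(C)$ and $\omega(x)\subset\Omega(C')$. Either $C'$ is below $C$, or $C'=C$ and $x\in\Omega(C)$.
\end{lem}

\begin{proof}
Suppose that points $y_k\in\Omega(C_k)$ converge to $y$. For large $k$ we have $f^{-n_0}(y_k)\rs y\rs f^{n_0}(y_k)$, so $y\in C_k$. Thus the sequence $C_k$ is eventually constant. The same argument applies to all iterates of $y$, which proves the first assertion.

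If $y,z\in\omega(x)$, then $y\rs f^m(x)\rs z$ whenever $f^m(x)$ is close to $f^{n_0}(y)$. So the invariant set $\omega(x)$ lies in a single $\Omega(C')$. The same holds for $\alpha(x)$. Finally, $\alpha(x)\rs f^k(x)\rs\omega(x)$ for every $k$, which gives the last assertion.
\end{proof}

Each class carries a natural family of transverse measures.

\begin{lem}\label{measures}
For each class $C$ there is a locally constant family of measures $\mu_y$, $y\in\wt C$, each of the form $dh$ for a height $h$, such that
\begin{equation}\label{equiv}
g_*\mu_y=\mu_{gy}\qquad\text{whenever }g\in G\text{ and }y,gy\in\wt C .
\end{equation}
\end{lem}

\begin{proof}
Take a minimal set in $\Omega(C)$. It is infinite, and it lies in $\Gamma$ by Lemma~\ref{gaps}. Choose three points of one of its orbits in a ball much smaller than $\epsilon$. By Lemma~\ref{closing} they have nearby lifts on three different leaves, say $z_-<z<z_+$.

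By minimality there are $g_\pm\in G$ with $n(g_\pm)\ge n_0$ and $g_\pm z$ arbitrarily close to $z_\pm$. Then $g_\pm\in S_z$ and $g_-<\id<g_+$. Lemma~\ref{holder} gives a function $h$ on which $S_z$ acts by a dense set of translations. The set $h(X)$ is then dense, so $h$ is a height.

For $y\in\wt C$, let $v$ label a chain from $y$ to $z$, and put $\mu_y=d(h\circ v)$. Let $v'$ be another such label, and let $u$ label a chain from $z$ to $y$. Then $vu$ and $v'u$ belong to $S_z$, so $h\circ v-h\circ v'$ is constant. Hence $\mu_y$ is well defined, and it is locally constant.

If $n(g)\ge0$ and $v$ labels a chain from $gy$ to $z$, then $vg$ labels a chain from $y$ to $z$. This proves \eqref{equiv} for $n(g)\ge0$. The other case follows by taking inverses.
\end{proof}

\subsection{Boundedness of the center action}

We first use these measures with $R=0$.

\begin{prop}\label{qi}
For every $\ell$ there is $\ell'$ such that each center arc with $|c|\le\ell$ satisfies $|f^n(c)|\le\ell'$ for all $n\in\Z$.
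\end{prop}

\begin{proof}
Let $C_1,\dots,C_k$ be the classes for $R=0$. Choose compact neighborhoods $U_i\subset C_i$ of the sets $\Omega(C_i)$.

Let $c$ be a center arc through $x\in U_i$. Lift it through a lift $\wt x$ of $x$, and define its \emph{mass} as the $\mu_{\wt x}$-measure of the set of leaves that the lift crosses. Only finitely many measures occur over a compact fundamental set of $\wt U_i$. Heights are continuous and tend to $\pm\infty$ along center leaves, uniformly for starting points in a compact set. So a bound on the length gives a bound on the mass, and conversely, uniformly in $x\in U_i$.

If $f^n(x)\in U_i$, then $c$ and $f^n(c)$ have the same mass by \eqref{equiv}. In this case $|f^n(c)|$ is bounded in terms of $|c|$, independently of $n\in\Z$.

By compactness, there is $T$ such that any $T$ consecutive points of an orbit meet $\bigcup U_i$. Now follow an arbitrary orbit segment. On entering some $U_i$, jump to the last visit of the segment to that $U_i$. This divides the segment into at most $k$ pieces with both ends in the same $U_i$, and at most $k+1$ pieces of duration at most $T$. Composing the corresponding bounds proves the proposition.
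\end{proof}

From now on, \emph{$R$ is the constant $\ell'$ given by Proposition~\ref{qi} for $\ell=1$}. Chains, classes and measures refer to this value.

\begin{lem}\label{saturated}
Let $\Omega=\Omega(C)$. Then $\Omega$ is a union of center leaves. If $\alpha(x)\subset\Omega$ and $x$ is close enough to $\Omega$, then $W^u(x)$ contains a point $w\in\Omega$ with $d^u(x,w)<1$.
\end{lem}

\begin{proof}
Let $y\in\Omega$, and let $y'$ be at center distance at most $1$ from $y$. The two orbits stay at center distance at most $R$. Hence $f^{k-n_0}(y)\rs f^k(y')\rs f^{k+n_0}(y)$ for every $k$, and $y'\in\Omega$.

If $x$ is close to $y\in\Omega$, then $W^u_{\loc}(x)$ meets $W^{cs}_{\loc}(y)$ at a point $w$ close to $x$. By the first assertion, $\omega(w)\subset\Omega$. Also $\alpha(w)=\alpha(x)\subset\Omega$. Lemma~\ref{morse} gives $w\in\Omega$.
\end{proof}

\subsection{Comparison of the measures}

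We speak of the limit sets of a point of $\wt M$, meaning those of its projection. For $x\in\wt M$ define
\[
\mu^+_x=g^{-1}_*\mu_{gx}\quad\text{for }n(g)\gg0,\qquad
\mu^-_x=g^{-1}_*\mu_{gx}\quad\text{for }n(g)\ll0 .
\]
Here $\mu$ is the family of the class containing $\omega(x)$, respectively $\alpha(x)$. By \eqref{equiv}, these measures do not depend on $g$, and both families are $G$-equivariant.

If $x\in\wt C$ and $\omega(x)\subset\Omega(C)$, then $\mu^+_x=\mu_x$. The analogous statement holds for $\mu^-$. Since $\mu$ is uniformly locally constant near $\wt{\Omega(C)}$, the family $\mu^-$ is constant along unstable leaves. We write $[\nu]$ for the set of positive multiples of a measure $\nu$.

\begin{prop}\label{affineprop}
The class $[\mu_x^+]$ does not depend on $x$. Consequently, there is a height $h$ such that
\[
h\circ g=\lambda(g)\,h+\tau(g)\qquad(g\in G),
\]
with $\lambda(g)>0$ and $\tau(g)\in\R$.
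\end{prop}

\begin{proof}
Since $\wt M$ is connected, it suffices to show that $[\mu^+]$ is locally constant. We argue by induction on the order of the classes. Fix a class $C$ and put $\Omega=\Omega(C)$. Assume that $[\mu^+]$ is constant near each point whose $\omega$-limit set lies in a class below $C$.

Let $W=\{x\in\wt M:\alpha(x)\subset\Omega\}$. This set is a union of unstable leaves, and each of them meets $\wt\Omega$ by Lemma~\ref{saturated}. By Lemma~\ref{morse} and the inductive hypothesis, $[\mu^+]$ is constant near each point of $W\setminus\wt\Omega$.

\smallskip
\noindent\emph{Step 1: $[\mu_x^+]=[\mu_x^-]$ for every $x\in W\setminus\wt\Omega$.}

Let $O$ be the component of $x$ in $W^u(x)\setminus\wt\Omega$. Then $[\mu^+]$ is constant on $O$. The boundary $\partial O$, taken in the leaf, is a nonempty closed subset of $\wt\Omega\cap W^u(x)$.

Fix a lift $\wt f$, and let $\beta'=\max\|Df\|$. Let $A_n$ be the set of points $y\in\partial O$ for which some $z\in O$ satisfies
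\begin{equation}\label{baire}
d^u(\wt f^nz,\wt f^n\partial O)\ge1
\quad\text{and}\quad
d^u(\wt f^nz,\wt f^ny)<\beta' .
\end{equation}
Each $A_n$ is open in $\partial O$.

We claim that $\bigcup_{n\ge m}A_n$ is dense in $\partial O$ for every $m$. Given $y_0\in\partial O$, take $z\in O$ close to $y_0$. Let $n$ be the first positive time at which the first inequality in \eqref{baire} holds. Since it fails at time $n-1$, the second one holds for some $y\in\partial O$. As $z\to y_0$ we have $n\to\infty$ and $d^u(z,y)<\beta'\beta^{-n}\to0$. This proves the claim.

By Baire's theorem, some $y\in\partial O$ belongs to infinitely many sets $A_{n_k}$. Let $z_k\in O$ be the corresponding points. After passing to a subsequence, we find $g_k\in G$ with $n(g_k)=n_k$ and $n_{k+1}-n_k\ge n_0$ such that
\[
g_ky\to y_\infty\in\wt\Omega,\qquad g_kz_k\to z_\infty\in W^u(y_\infty).
\]
By \eqref{baire}, the point $g_kz_k\in W$ is at unstable distance at least $1$ from $\wt\Omega$. Lemma~\ref{saturated} then shows that $z_\infty\notin\wt\Omega$. So $[\mu^+]$ is constant near $z_\infty$. For large $k$ we obtain
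\begin{equation}\label{match}
(g_k)_*[\mu^+_x]=[\mu^+_{z_\infty}],\qquad (g_k)_*\mu_y=\mu_{y_\infty}.
\end{equation}

Consider $w_k=g_{k+1}g_k^{-1}$. For large $k$ it labels a step from $g_ky$ to itself, so it has no fixed point in $\R$. By \eqref{match}, it preserves both $[\mu^+_{z_\infty}]$ and $\mu_{y_\infty}$. Write $\mu_{y_\infty}=dh$. Then $w_k$ translates $h$ by $h(g_{k+1}y)-h(g_ky)$, which tends to $0$. Lemma~\ref{unique} gives $[\mu^+_{z_\infty}]=[\mu_{y_\infty}]$. Using \eqref{match} again, we conclude that
\[
[\mu^+_x]=[\mu_y]=[\mu^-_y]=[\mu^-_x].
\]

\smallskip
\noindent\emph{Step 2: $[\mu^+]=[\mu]$ on a neighborhood of $\wt\Omega$.}

This equality is invariant under deck transformations, so we work in $M$. Let $U\subset C$ be a compact neighborhood of $\Omega$. Suppose that the equality fails at points $x_k$ approaching $\Omega$. Then $\omega(x_k)\not\subset\Omega$, so the forward orbit of $x_k$ leaves $U$. Let $z_k=f^{m_k}(x_k)$ be its last point before the first exit. Then $m_k\to\infty$, and by \eqref{equiv} the equality also fails at $z_k$.

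Let $z$ be an accumulation point of the $z_k$. Its backward orbit stays in $U$, so $\alpha(z)\subset\Omega$. Its image is not in the interior of $U$, so $z\notin\Omega$. Step 1 gives $[\mu^+_z]=[\mu^-_z]=[\mu_z]$. Both $[\mu^+]$ and $\mu$ are constant near $z$. Hence the equality holds at some $z_k$, a contradiction.

\smallskip
By Step 2 and equivariance, $[\mu^+]$ is constant near every point whose $\omega$-limit set lies in $\Omega$. This completes the induction. The constant class $[\mu^+]=[dh]$ is $G$-invariant, which is the second assertion.
\end{proof}

\section{Accessibility}\label{access}

If $M$ is a single class, then the measure $\mu$ of Lemma~\ref{measures} is constant and $G$-invariant, so we may take $\lambda\equiv1$. We first show that this happens in codimension one. We then build the fibration whenever $\lambda\equiv1$.

\subsection{One-dimensional strong bundles}

We need two consequences of Proposition~\ref{qi}.

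\begin{lem}\label{holonomy}
For every $\ell$ there is $\ell''$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Sliding a center arc of length at most $\ell$ along stable or unstable leaves gives center arcs of length at most $\ell''$.
\item Let $\dim E^u=1$. If two unstable arcs $I,I'$ slide to each other along center arcs of length at most $\ell$, then $|I|\le\ell''(|I'|+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), iterate until the connecting paths are very short. The iterate of the first arc has length at most $\ell'$, so that of the second has length at most $2\ell'+1$. Now iterate back and apply Proposition~\ref{qi} again.

For (ii), compactness gives $\rho>0$ such that these slidings take unstable arcs of length at most $\rho$ to arcs of length at most $1$. Subdivide $I'$ accordingly.
\end{proof}

\begin{prop}\label{codim}
If $\dim E^u=1$, then $M$ is the only nonempty compact invariant union of center-stable leaves.
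\end{prop}

\begin{proof}
Suppose that $K\ne M$ is another one. Call an unstable arc or ray \emph{free} if it starts in $K$ and its interior misses $K$. Let $Y_\ell$ be the set of starting points of free arcs of length $\ell$.

Since $K$ is a union of center-stable leaves, each $Y_\ell$ is compact. Since $K$ is not open, $Y_\ell\ne\emptyset$ for small $\ell$. Moreover, $f(Y_\ell)\subset Y_{\beta\ell}$. Hence the set $Y=\bigcap_\ell Y_\ell$ of starting points of free rays is nonempty, compact and invariant. By Proposition~\ref{complete}, center holonomy between unstable leaves is globally defined. It preserves $K$, so $Y$ is a union of center leaves.

As in the proof of Lemma~\ref{gaps}, finitely many center-stable plaques $W^s_{\loc}(c_i)$ cover $Y_1$. So $Y=f^n(Y)$ lies within distance $O(\beta^{-n})$ of the arcs $f^n(c_i)$. These arcs have bounded length by Proposition~\ref{qi}. Passing to a limit, we see that finitely many center arcs cover $Y$. Thus $Y$ is a finite union of closed center leaves, which $f$ permutes.

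Choose $x\in\wt Y$ on a leaf $L$ of $\wt\Gamma$. Orient $E^s$ and $E^u$ on $\wt M$ so that the positive unstable ray from $x$ is free. Consider the elements of $G$ that preserve $W^c(x)$ and both orientations. Among them are a nontrivial deck transformation and elements with $n(g)$ arbitrarily large. Multiplying by powers of the former, we obtain such elements $g$ with $n(g)$ arbitrarily large and with $gx$ at center distance at most $\ell$ from $x$. The bound $\ell$ does not depend on $g$.

Fix one of these elements. Let $\theta:L\to L$ be $g$ followed by the projection of $gL$ to $L$ along center leaves. This homeomorphism fixes $x$. It preserves $\wt K\cap L$ and both oriented strong foliations of $L$.

The point $x$ is isolated in $\wt Y\cap W^s(x)$. So for $y\in W^s(x)\setminus\{x\}$ close to $x$, there is a path from $y$ to $\theta(y)$ in $W^s(x)\setminus\wt Y$. When $\dim E^s=1$, this uses that $\theta$ preserves the orientation.

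By stable holonomy in $L$, every $z\in W^s(x)$ is the starting point of a positive free arc. If $z\notin\wt Y$, the maximal one is a compact arc $I(z)$ with both ends in $\wt K$. As $z$ moves along our path, these arcs slide along stable leaves of $L$. Thus $I=I(y)$ slides along stable leaves to $I(\theta(y))=\theta(I)$. Under forward iteration the connecting paths shrink uniformly, and so
\begin{equation}\label{ratio}
|\wt f^m\theta(I)|\,/\,|\wt f^mI|\longrightarrow1\qquad(m\to\infty).
\end{equation}

On the other hand, $\theta(I)$ slides to $gI$ along center arcs. Each of these arcs is obtained from the center arc between $x$ and $gx$ by one stable and one unstable sliding. By Lemma~\ref{holonomy}(i) and Proposition~\ref{qi}, these arcs and all their iterates have length bounded independently of $g$. Lemma~\ref{holonomy}(ii) therefore gives a constant $\ell''$, independent of $g$ and $m$, such that
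\[
\beta^{n(g)}|\wt f^mI|\le|\wt f^mgI|\le\ell''\bigl(|\wt f^m\theta(I)|+1\bigr).
\]
Letting $m\to\infty$ and using \eqref{ratio}, we get $\beta^{n(g)}\le\ell''$. This is false for large $n(g)$.
\end{proof}

\begin{cor}\label{single}
If $E^s$ or $E^u$ is one-dimensional, or if every point is chain recurrent, then $M$ is a single class.
\end{cor}

\begin{proof}
Suppose that $\dim E^u=1$, and let $C$ be a maximal class. By Lemma~\ref{morse}, $\omega(x)\subset\Omega(C)$ implies $x\in\Omega(C)$. Together with Lemma~\ref{saturated}, this shows that $\Omega(C)$ is a union of center-stable leaves. Proposition~\ref{codim} gives $\Omega(C)=M$. If $\dim E^s=1$, take a minimal class and apply the proposition to $f^{-1}$.

A chain recurrent point $x$ satisfies $x\rs x$: run $n_0$ times through a sufficiently fine periodic pseudo-orbit and keep every $n_0$-th point. If all points are chain recurrent, the disjoint open sets $C$ cover the connected manifold $M$, so there is only one.
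\end{proof}

\subsection{Construction of the fiber}

\begin{prop}\label{fiber}
Suppose that there are a height $h$ and a homomorphism $\tau:G\to\R$ with $h\circ g=h+\tau(g)$ for all $g\in G$. Then $M$ fibers over the circle with a connected fiber $F$ that carries an Anosov diffeomorphism $A_F$. Its stable and unstable bundles have the dimensions of $E^s$ and $E^u$. As a map into $M$, $A_F$ is homotopic to $f^k|_F$ for some $k>0$.
\end{prop}

\begin{proof}
We patch pieces of leaves into a closed hypersurface that is almost tangent to $E^s\oplus E^u$ and almost invariant.

\smallskip
\noindent\emph{Step 1: choices.}
By compactness, there is $T$ with $h\circ\varphi^T\ge h+2$. Take a smooth vector field $\xi$ on $M$, positively transverse to $E^s\oplus E^u$, and so close to the unit center field that its flow satisfies $h\circ\xi^T\ge h+1$. This is possible by unique integrability. Each orbit of $\xi$ in $\wt M$ then crosses each leaf $L$ of $\wt\Gamma$ exactly once.

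Define the $C^1$ function $T_L$ on $\wt M$ by $\xi^{-T_L(x)}(x)\in L$. Let $\zeta$ be the $1$-form with kernel $E^s\oplus E^u$ and $\zeta(\xi)=1$. Then $dT_L(x)-\zeta(x)$ tends to $0$ uniformly as $T_L(x)\to0$.

Take a smooth function $\chi\ge0$ on $\wt M$, with compact support $B_0$, such that $\sum_{\gamma\in\pi_1(M)}\chi\circ\gamma^{-1}=1$. Put $B=\xi^{[-1,1]}(B_0)$ and
\[
\Sigma=\{g\in G:|n(g)|\le1,\ gB\cap B\ne\emptyset\}.
\]
This set is finite, and $\Sigma\cap\pi_1(M)$ generates $\pi_1(M)$. All these objects are now fixed.

Let $\eta>0$ be small. We claim that there is a finite set $P\subset\R$ such that every orbit segment of duration $\eta$ in $\xi^{[-2,2]}(B)$ meets $h^{-1}(P)$. Indeed, for $y$ close to a given point $x$, the function $h$ takes the value $h(\xi^{\eta/2}x)$ on $\xi^{[0,\eta]}(y)$. Otherwise a leaf would separate that segment from $\xi^{\eta/2}x$. It would then pass very close to the midpoint of the segment without crossing it, contrary to transversality. Compactness proves the claim.

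Let $m=\#P$. The group $G$ is finitely generated. By Dirichlet's theorem, there are arbitrarily large integers $q$ and homomorphisms $\kappa:G\to\Z$ such that $e=q\tau-\kappa$ satisfies $|e|<1/(2m)$ on $\Sigma$. Choose $t_0\in\R$ at distance at least $1/(2m)$ from $qP+\Z$. For $j\in\Z$ choose a leaf $L_j$ with $qh(L_j)=t_0+j$, and put
\[
L_j^g=gL_{j-\kappa(g)},\qquad\text{so that}\qquad qh(L_j^g)=t_0+j+e(g).
\]
For $g\in\Sigma$, the closed interval between $h(L_j)$ and $h(L_j^g)$ misses $P$. This gives the following estimate.
\begin{itemize}
\item[$(*)$] For $x\in B$, $g\in\Sigma$ and $j\in\Z$, the interval between $T_{L_j}(x)$ and $T_{L_j^g}(x)$ meets $[-2,2]$ in a set of length less than $\eta$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: the hypersurface.}
Define
\[
u_j=\sum_{\gamma\in\pi_1(M)}(\chi\circ\gamma^{-1})\,T_{L_j^\gamma},\qquad N_j=u_j^{-1}(0).
\]
Then $u_{j+1}<u_j$ and $u_{j+\kappa(\gamma)}\circ\gamma=u_j$. So the sets $N_j$ are disjoint, and $\gamma N_j=N_{j+\kappa(\gamma)}$.

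At a point $x\in B$, only terms with $\gamma\in\Sigma$ contribute. By $(*)$, if $|T_{L_j}(x)|\ge\eta$, then $u_j(x)$ is nonzero and has the sign of $T_{L_j}(x)$. In particular, the family $(N_j)$ is locally finite. If $x\in N_j\cap B$, then $|T_{L_j}(x)|<\eta$, and $|T_{L_j^\gamma}(x)|<2\eta$ for all $\gamma\in\Sigma\cap\pi_1(M)$. Differentiating the sum and using equivariance, we find
\[
du_j=\zeta+o(1)\quad\text{on }N_j,\text{ uniformly as }\eta\to0 .
\]
Hence $N_j$ is a $C^1$ hypersurface, almost tangent to $E^s\oplus E^u$, and each orbit of $\xi$ meets it at most once.

For large $q$, each orbit does meet $N_j$. To see this, let $x\in\gamma B_0$. Then $u_j(x)$ has the sign of $qh(x)-e(\gamma)-t_0-j$ whenever this number exceeds $1$ in absolute value. Along an orbit, $qh$ grows at an average rate of at least $q/T$. Meanwhile $e(\gamma)$ changes at a rate bounded independently of $q$, because $|e|\le1$ on a fixed generating set. So $u_j$ changes sign along the orbit.

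The flow thus identifies $\wt M$ with $N_j\times\R$. In particular, $N_j$ is connected and simply connected. The union of the $N_j$ projects to a closed embedded hypersurface $N\subset M$. It has finitely many components, so $\kappa$ is nonzero on $\pi_1(M)$. The image $F$ of $N_0$ therefore meets every forward and every backward orbit of $\xi$. It is a global cross-section, and $M$ fibers over the circle with fiber $F$.

\smallskip
\noindent\emph{Step 3: the Anosov map.}
Fix a lift $\wt f$. Define $\wt A:N_j\to N_{j+\kappa(\wt f)}$ as $\wt f$ followed by the projection along the orbits of $\xi$. For small $\eta$ the hypersurface $\wt f(N_j)$ is transverse to $\xi$, so $\wt A$ is a local diffeomorphism.

We have $\wt A\gamma=(\wt f\gamma\wt f^{-1})\wt A$ for deck transformations $\gamma$. So $\wt A$ induces a local diffeomorphism $A:N\to N$, which is a covering because $N$ is compact. Since the $N_j$ are simply connected, $\wt A$ is bijective on their union. Hence $A$ is a diffeomorphism.

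Let $x\in N_j\cap B_0$, and choose a lift $g$ of $f$ with $gx\in B_0$. Then $g\in\Sigma$. From $|T_{L_j}(x)|<\eta$ we get $T_{gL_j}(gx)=O(\eta)$. Since $gL_j=L^g_{j+\kappa(g)}$, the estimate $(*)$ gives $T_{L_{j+\kappa(g)}}(gx)=O(\eta)$. So $u_{j+\kappa(g)}$ changes sign on the orbit of $gx$ within time $O(\eta)$. In other words,
\[
A(x)=\xi^{s(x)}(f(x))\quad\text{with }s=O(\eta).
\]

The derivative $DA$ is the composition of $Df|_{TN}$, of $D\xi^{s(x)}$, and of the projection to $TN$ along $\xi$. Identify $TN$ with $(E^s\oplus E^u)|_N$ by projecting along $\xi$. As $\eta\to0$, the map $DA$ becomes uniformly close to $Df|_{E^s\oplus E^u}$. By the cone criterion, for small $\eta$ the map $A$ is Anosov, with bundles of the stated dimensions.

Some iterate $A^k$ preserves the component $F$. Put $A_F=A^k|_F$. It is homotopic to $f^k|_F$ because $A$ is homotopic to $f|_N$. A small displacement along $\xi$ makes $F$ smooth.
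\end{proof}

\subsection{Proofs of the main results}\label{proofs}

We now return to the original map $f$. The preceding sections apply to its orientation-preserving lift or iterate on $M'$.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $h$, $\lambda$ and $\tau$ be given by Proposition~\ref{affineprop}. Take an element $g$ of a nonempty semigroup $S_x$. Then $n(g)>0$, and by \eqref{transl} it acts on $h$ as a nontrivial translation.

Suppose that $\lambda$ is trivial on $\pi_1(M')$. Then it factors through $n$. Since $\lambda(g)=1$, it is trivial on $G$. Proposition~\ref{fiber} gives the first alternative, and the fibration gives $H^1(M';\R)\neq0$.

Otherwise $\log\lambda$ is a nonzero element of $H^1(M';\R)$. If the affine action of $\pi_1(M')$ were abelian, it would have a unique global fixed point. As $\pi_1(M')$ is normal in $G$, this point would be fixed by the translation $g$, which is impossible. So the second alternative holds.
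\end{proof}

\begin{proof}[Proof of Theorems~\ref{accessible} and \ref{fibered}]
Suppose that $f$ is not accessible. Chain recurrence of all points passes to iterates and to finite covers, by repeating pseudo-orbits. So under either set of hypotheses, Corollary~\ref{single} shows that $M'$ is a single class.

We check that no cover or iterate was needed. Otherwise some $g_0$, which is either a deck transformation of $M$ or a lift of $f$, reverses the orientation of $E^c$ on $\wt M$. It sends $D(x)$ into $D(g_0x)$. Let $v$ label a chain from $g_0x$ to $x$. By Lemma~\ref{chain} and Brouwer's theorem, $w=vg_0$ preserves a center-unstable leaf. Since $w$ reverses the order of the leaves of $\wt\Gamma$, it has a fixed point in $\R$. Then $w^2\in G$ contradicts Lemma~\ref{free}.

Thus $M'=M$, and $f$ preserves the orientation of $E^c$. The measure of Lemma~\ref{measures} is $G$-invariant, so Proposition~\ref{fiber} applies. This proves Theorem~\ref{fibered}.

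If $E^s$ or $E^u$ is one-dimensional, Theorem~\ref{FN} shows that $F$ is a torus. Then $M$ is a torus bundle, and $\pi_1(M)\cong\Z^{\dim M-1}\rtimes\Z$ is solvable. This proves Theorem~\ref{accessible}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tori}]
We keep the notation of Proposition~\ref{fiber}. Since $\tau$ is a homomorphism on $G$, its restriction to $\pi_1(M)$ is an $f$-invariant class in $H^1(M;\R)$. The restriction of this class to $F$ is invariant under $A_F$. By Theorem~\ref{FN}, $A_F$ acts hyperbolically on $H^1(F;\R)$, so this restriction vanishes.

As $h$ is unbounded, $\tau$ is nonzero on $\pi_1(M)$. After rescaling $h$ we therefore have $\tau(\pi_1(M))=\Z$, with kernel $\pi_1(F)$. So $h$ induces a continuous surjection $M\to\R/\Z$. It is constant on accessibility classes, and it semiconjugates $f$ to the rotation by $\tau(\wt f)$.

The function $h:\R\to\R$ is monotone, so all but countably many level sets of $h$ in $\wt M$ are single leaves of $\wt\Gamma$. Such a leaf has stabilizer $\pi_1(F)$, and the flow of $\xi$ identifies it equivariantly with $N_0$. It projects to an accessibility class homeomorphic to the torus $F$.

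If $\tau(\wt f)$ were rational, an iterate of $f$ would preserve one of these compact leaves. Some orbit would then meet a plaque twice, contrary to Lemma~\ref{closing}.
\end{proof}

\end{document}
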